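\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\Dt}{\mathcal{D}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

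\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Contact flows and the master equation]{Contact Flows and the Master Equation for Arbitrary Chiral Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a master equation for the chiral deformations of any conformal vertex algebra, on a compact Riemann surface of any genus and with arbitrary insertions. No integrability condition is imposed on the deforming fields. Dijkgraaf's equation, in the form proved by Gui, Li and Tang, is the integrable genus one case. We solve the equation, in closed form for harmonic cuts, and show that surface integrals and contour integrals generate the same deformations. As an application we obtain the modular transformation law of torus correlators in the presence of an exponentiated zero mode.
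\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Physical background}

\subsubsection{Contact terms and Dijkgraaf's equation}

A holomorphic field deforms a conformal field theory on $E_\tau=\C/(\Z+\Z\tau)$ in two ways. It can be added to the action, as a surface integral with coupling $t$, or to the Hamiltonian, as an $A$-cycle integral with coupling $s$. Douglas \cite{Dou} and Dijkgraaf \cite{Dij} compared the two by Stokes' theorem, where the poles of the operator product leave contact terms. Dijkgraaf collected these terms into an equation for a mixed partition function:
\begin{equation}\label{dijk}
\frac{\p Z}{\p t^i}=\frac{\p Z}{\p s^i}+\frac{1}{2\sqrt{-1}\im\tau}\sum_{j,k}c_{ij}^k\Big(s^j\frac{\p Z}{\p s^k}+t^j\frac{\p Z}{\p t^k}\Big).
\end{equation}

Gui, Li and Tang \cite{GLT} defined $Z(s,t)$ rigorously, by means of the regularized integrals of Li and Zhou \cite{LZ1}, and proved \eqref{dijk}. Their theorem has two hypotheses. The curve has genus one, and the fields belong to a subalgebra $\A$ of the vertex algebra $V$ satisfying \emph{Dijkgraaf's condition}
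\begin{equation}\label{cond}
\A\cap V_1=0,\qquad a_{(0)}b\in T\A\quad(a,b\in\A).
\end{equation}
This condition excludes currents and forces all zero modes to commute. It is already needed to define their $Z(s,t)$, which involves $T^{-1}(a_{(0)}b)$.

\subsubsection{Non-commuting zero modes on the torus}

Several results on the two unmixed deformations are known without \eqref{cond}. Li and Zhou \cite{LZ1,LZ2} proved a holomorphic anomaly equation for regularized integrals on $E_\tau$, and identified their holomorphic limits with averaged $A$-cycle integrals. Addabbo and Keller \cite{AK} showed that traces containing both zero modes and fields are quasi-Jacobi forms. Ashok, Sengupta, Sudhakar and Watts \cite{ASSW} computed the $S$-transform of the partition function deformed by an arbitrary zero mode. Their answer is an effective current, built by iterating the second order pole.

Sengupta \cite{Sen} then conjectured that correlators transform by this effective current together with a local dressing of the insertions by nested operator products. He verified this for the free fermion two-point function and, for general chiral algebras, at lowest order in $\tau$ and through third order in the coupling.

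\subsection{Main results: mathematical formulation}

We remove both hypotheses from the theorem of \cite{GLT} and solve the resulting equation. Let $V$ be any $\Z_{\ge0}$-graded conformal vertex algebra, and let $S$ denote the correlators of a conformal block on a compact Riemann surface $\Sigma$. The construction has three ingredients.
\begin{enumerate}
\item The $A$-cycle is replaced by any system $\Gamma$ of disjoint oriented circles, and $\im z/\im\tau$ by a function $y$ that jumps by $1$ across $\Gamma$.
\item In the presence of $\exp\oint_\Gamma s$, we replace each insertion $b$ by $e^{ys_{[0]}}b$, where $a_{[n]}=2\pi i\,a_{(n)}$. The resulting correlators $\hS_s$ have no jump along $\Gamma$, so they can be integrated over $\Sigma$. This defines $Z(s,t;\bb)$ for every list $\bb$ of insertions.
\item The structure constants are replaced by a contact operator $\Ct_s(v)$, to which poles of all orders contribute. On $E_\tau$ it is
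\begin{equation}\label{Ctorus}
\Ct_s(v)=\sum_{n\ge1}\frac1{n!}\Big(\frac{\pi}{\im\tau}\Big)^n\big(s_{(0)}^{\,n-1}v\big)_{(n)}.
\end{equation}
\end{enumerate}
We write $D^s_v$ and $D^t_\alpha$ for the derivatives in $s$ and $t$ in the directions $v$ and $\alpha$.

\begin{thm}[Master equation, Theorem \ref{master}]
In every genus, and for all couplings and insertions,
\[
D^t_{v\wedge dy}Z(s,t;\bb)=D^s_vZ(s,t;\bb)+D^t_{\Ct_s(v)t}Z(s,t;\bb)+Z(s,t;\Ct_s(v)\bb).
\]
\end{thm}

On $E_\tau$, under \eqref{cond}, a linear change of the variable $t$ turns $Z$ into the partition function of \cite{GLT} and this equation into \eqref{dijk}; see Corollary \ref{recover}.

Let $S_t$ denote the correlators deformed by $\exp\dashint_\Sigma t$. Define the \emph{contact flow} $u=\varphi_\lambda(a)$ and its \emph{transport} $U=U_\lambda(a)$ by
\[
\frac{du}{d\lambda}=\frac12u_{[1]}u,\qquad\frac{dU}{d\lambda}=u_{[1]}U,\qquad u|_{\lambda=0}=a,\quad U|_{\lambda=0}=1.
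\]

\begin{thm}[Solution, Theorems \ref{general}, \ref{converse} and \ref{closed}]\leavevmode
\begin{enumerate}
\item For every $s$ there are an explicit surface coupling $a$ and an explicit local operator $W$ such that $Z(s,t;\bb)=S_{a+Wt}(W\bb)$.
\item Conversely, every smooth surface deformation equals a contour deformation along any prescribed nonempty $\Gamma$, up to a local operator acting on the insertions.
\item If $dy$ is harmonic and $\p y=\ep\,dz\neq0$, then, with the factor $dz\wedge dy$ in the surface couplings understood,
\[
Z(s,t;\bb)=S_{\varphi_{-\ep}(s)+U_{-\ep}(s)t}\big(U_{-\ep}(s)\bb\big).
\]
\end{enumerate}
\end{thm}

Applying (3) to two different cycles on $E_\tau$ gives the following.

\begin{thm}[Modular transformation, Corollaries \ref{cycles} and \ref{modular}]
Let $\ell=c\tau+d$ be a primitive period with $c\neq0$, and let $\lambda=c/\ell$. For every formal coupling $u$ in $V$,
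\[
\Big\langle e^{\frac1\ell\int_0^\ell u\,dz}\prod_jb_j(w_j)\Big\rangle=\Big\langle e^{\int_0^1\varphi_\lambda(u)\,dz}\prod_j\big(U_\lambda(u)e^{\lambda w_ju_{[0]}}b_j\big)(w_j)\Big\rangle .
\]
\end{thm}

This is a law of the form conjectured in \cite{Sen}, valid to all orders and for all modular transformations. Our dressing operator is defined by a differential equation, and we do not compare it term by term with the expression in \cite{Sen}.

Parts of the above have precedents. The use of Stokes' theorem comes from \cite{Dou,Dij,GLT}. The series $\varphi_\lambda$ is the effective current of \cite{ASSW}, where the last theorem is proved for $\ell=\tau$ without insertions. On $E_\tau$, the case $s=\varphi_\ep(a)$, $t=0$, $\bb=\emptyset$ of (3) is an integrated form of the anomaly equation of \cite{LZ2}. Statement (2) realizes, for regularized integrals, the familiar comparison between the Dolbeault and \v Cech descriptions of a deformation.

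All our identities are identities of formal power series in the couplings; no convergence is asserted.

\subsection{Organization}

Section \ref{sec2} contains the vertex algebra computations. In Section \ref{sec3} we define the mixed partition function and prove the master equation, which we solve in Section \ref{sec4}. Section \ref{sec5} treats genus one. Appendix \ref{app} proves the properties of regularized integrals that we use.

\section{Contact operators and the contact flow}\label{sec2}

This section is algebraic. After fixing conventions, we introduce the contact operator in Subsection \ref{sec22} and the contact flow in Subsection \ref{sec23}.

\subsection{Conventions}

Fix a finite-dimensional commutative local $\C$-algebra $\Lambda$ with maximal ideal $\m$. All vector spaces are tensored with $\Lambda$, and couplings have coefficients in $\m$. Hence every series below is a finite sum. Identities of formal power series follow by taking for $\Lambda$ the truncated polynomial rings. Directional derivatives are taken term by term.

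In each ordinary differential equation below, the right side modulo $\m^{j+1}$ depends only on the unknowns modulo $\m^j$. Picard iteration therefore terminates, and gives a unique polynomial solution.

Let $R$ be a vertex algebra with translation operator $T$, and put $a_{[n]}=2\pi i\,a_{(n)}$ for $n\ge0$. We use the standard identities
\begin{gather}
(Ta)_{[n]}=-n\,a_{[n-1]},\qquad[T,a_{[n]}]=-n\,a_{[n-1]},\label{transl}\\
[a_{[m]},b_{[n]}]=\sum_{j\ge0}\binom mj(a_{[j]}b)_{[m+n-j]},\label{comm}\\
a_{[n]}b=\sum_{k\ge0}\frac{(-1)^{n+k+1}}{k!}T^k(b_{[n+k]}a).\label{skew}
\end{gather}
A \emph{mode space} for $R$ is a vector space with operators $a_{[n]}$, $n\geq0$, that are linear in $a\in R$ and satisfy the first identity in \eqref{transl}. The space $R$ itself is an example.

\subsection{The contact operator}\label{sec22}

Fix $\ep\in\C$.

\begin{defn}\label{defC}
For $s\in\m R$ and $v\in R$, the \emph{contact operator} on a mode space is
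\[
\Ct_s(v)=\sum_{n\ge1}\frac{\ep^n}{n!}\big(s_{[0]}^{\,n-1}v\big)_{[n]}.
\]
\end{defn}

The series collapses when the first order pole is a total derivative.

\begin{lem}\label{collapse}
If $s_{[0]}v=T\beta$, then $\Ct_s(v+\ep\beta)=\ep\,v_{[1]}$.
\end{lem}

\begin{proof}
For $n\ge2$ we have $s_{[0]}^{n-1}v=Ts_{[0]}^{n-2}\beta$. By \eqref{transl}, the $n$-th term of $\Ct_s(v)$ is $-\frac{\ep^n}{(n-1)!}(s_{[0]}^{n-2}\beta)_{[n-1]}$. These terms add up to $-\ep\,\Ct_s(\beta)$.
\end{proof}

The hypothesis always holds when $v$ is proportional to $s$. Indeed, put
\[
\rho(u)=\frac12\sum_{k\ge2}\frac{(-1)^{k+1}}{k!}T^{k-2}(u_{[k]}u),\qquad\sigma(u)=\frac12u_{[1]}u+T\rho(u).
\]
Then \eqref{skew} gives
\begin{equation}\label{sigma}
u_{[0]}u=T\sigma(u).
\end{equation}

\subsection{The contact flow}\label{sec23}

\begin{defn}
For $a\in\m R$, define $u=\varphi_\lambda(a)\in\m R[\lambda]$, and the operator $U=U_\lambda(a)$ on any mode space, by
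\[
\dot u=\tfrac12u_{[1]}u,\qquad\dot U=u_{[1]}U,\qquad u(0)=a,\quad U(0)=1.
\]
\end{defn}

Uniqueness of solutions gives
\begin{equation}\label{group}
\begin{aligned}
\varphi_{\lambda+\mu}(a)&=\varphi_\mu(\varphi_\lambda(a)),&U_{\lambda+\mu}(a)&=U_\mu(\varphi_\lambda(a))\,U_\lambda(a),\\
\varphi_\lambda(\theta a)&=\theta\,\varphi_{\theta\lambda}(a),&U_\lambda(\theta a)&=U_{\theta\lambda}(a)\qquad(\theta\in\C).
\end{aligned}
\end{equation}
By \eqref{comm} we have $[u_{[1]},u_{[0]}]=(u_{[0]}u)_{[1]}+(u_{[1]}u)_{[0]}$ and $[u_{[0]},u_{[1]}]=(u_{[0]}u)_{[1]}$. Hence, on $R$,
\begin{equation}\label{lax}
[u_{[1]},u_{[0]}]=\tfrac12(u_{[1]}u)_{[0]}.
\end{equation}

\begin{lem}\label{cubic}
Let $\sigma'(u)$ be the derivative of the quadratic map $\sigma$ at $u$ in the direction $\frac12u_{[1]}u$. Then
\[
E(u):=\sigma'(u)-u_{[1]}\sigma(u)-u_{[0]}\rho(u)=0.
\]
\end{lem}

\begin{proof}
By \eqref{sigma}, \eqref{lax} and \eqref{transl},
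\begin{align*}
T\sigma'(u)&=\tfrac12(u_{[1]}u)_{[0]}u+\tfrac12u_{[0]}u_{[1]}u=u_{[1]}u_{[0]}u-\tfrac12u_{[0]}u_{[1]}u,\\
Tu_{[1]}\sigma(u)&=u_{[1]}u_{[0]}u-u_{[0]}\sigma(u),\\
Tu_{[0]}\rho(u)&=u_{[0]}\sigma(u)-\tfrac12u_{[0]}u_{[1]}u.
\end{align*}
Thus $TE(u)=0$ in every vertex algebra.

Apply this to $u\otimes x\in R\otimes\C[\alpha,x]$, where the second factor is the commutative vertex algebra with derivation $\alpha x\p_x$. We have $E(u\otimes x)=E_\alpha\otimes x^3$ with $E_\alpha\in R[\alpha]$ and $E_0=E(u)$. So $(T+3\alpha)E_\alpha=0$. The highest power of $\alpha$ shows that $E_\alpha=0$.
\end{proof}

\begin{prop}\label{flow}
Let $u=\varphi_\lambda(a)$, and let $U=U_\lambda(a)$ act on $R$. Then
\begin{enumerate}
\item $u_{[0]}U=Ua_{[0]}$ and $(T+\lambda u_{[0]})U=UT$;
\item $u+\lambda\sigma(u)-Ua\in(T+\lambda u_{[0]})R$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{lax}, $\dot u_{[0]}=[u_{[1]},u_{[0]}]$. Also $[u_{[1]},T]=u_{[0]}$. Hence $u_{[0]}U$ and $(T+\lambda u_{[0]})U$ both solve $\dot X=u_{[1]}X$. Their initial values are $a_{[0]}$ and $T$.

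(2) Put $\Delta=u+\lambda\sigma(u)-Ua$, so that $\Delta(0)=0$. By Lemma \ref{cubic},
\[
\dot\Delta-u_{[1]}\Delta=\big(\sigma(u)-\tfrac12u_{[1]}u\big)+\lambda\big(\sigma'(u)-u_{[1]}\sigma(u)\big)=(T+\lambda u_{[0]})\rho(u).
\]
By (1), this says $\frac d{d\lambda}(U^{-1}\Delta)=TU^{-1}\rho(u)$. Therefore $\Delta=UT\beta=(T+\lambda u_{[0]})U\beta$ for some $\beta\in R[\lambda]$.
\end{proof}

\section{Mixed partition function and the master equation in any genus}\label{sec3}

We recall correlators and regularized integrals in Subsections \ref{sec31} and \ref{sec32}, and define the two unmixed deformations in Subsection \ref{sec33}. The mixed partition function is constructed in Subsections \ref{sec34} and \ref{sec35}, where the main theorems are stated. They are proved in Subsection \ref{sec36}.

\subsection{Correlators of a conformal block}\label{sec31}

Let $V$ be a $\Z_{\ge0}$-graded conformal vertex algebra. Let $\Sigma$ be a compact connected Riemann surface with canonical bundle $K$. Let $P\subset\Sigma$ be a finite set, possibly empty, with a $V$-module $M_p$ and a local coordinate at each $p\in P$.

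We use the vertex algebra bundle $\V$ of \cite[Chapter 6]{FBZ}. It is a union of holomorphic bundles of finite rank, and each section is understood to lie in one of them. A local coordinate $z$ trivializes $\V$ with fibre $V$, and in this trivialization the canonical connection is $\nabla=d+T\,dz$. Unless stated otherwise, sections may have holomorphic poles at $P$: near $p$ they may be divided by a power of the local coordinate.

An \emph{insertion} is an expression
\[
\bb=b_1(w_1)\otimes\dots\otimes b_k(w_k)\otimes\bigotimes_{p\in P}m_p ,
\]
where $m_p\in M_p$ and the $b_j$ are smooth sections of $\V$ or $\V$-valued forms. We call the factors \emph{slots}, with positions $w_j$ and $p$.

A smooth local section $a=a(z)dz$ of $\V\otimes K$ acts on a slot $b$ away from $P$ by
\[
a_{[0]}b=2\pi i\sum_{k\ge0}\frac1{k!}(\p_z^ka(z))_{(k)}b.
\]
If $x$ is the coordinate at $p$ and $e\in V$, the section $f\,e\,dx$ acts on $M_p$ by $2\pi i\Res_xfY(e,x)dx$. Here $f$ is replaced by its Laurent series in $x$, with $\bar x=0$.

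The operator $a_{[0]}$ is linear over functions of the position of the slot. Away from $P$ it is independent of the coordinate. For holomorphic $\beta$ and $s$, on every slot,
\begin{equation}\label{lie}
(\nabla\beta)_{[0]}=0,\qquad[s_{[0]},a_{[0]}]=(s_{[0]}a)_{[0]}.
\end{equation}
These facts are standard for holomorphic $a$ \cite[Chapters 6 and 9]{FBZ}. They extend to smooth $a$, since only holomorphic jets of $a$ enter.

Infinitesimal operators such as $a_{[0]}$ act on $\bb$ as a sum over the slots. Invertible operators such as $e^{s_{[0]}}$ or $U$ act on all slots simultaneously.

\begin{defn}\label{system}
A \emph{system of correlators} assigns to every insertion a function $S(\bb)$ of $w_1,\dots,w_k$, multilinear over smooth functions, with the following properties.
\begin{enumerate}
\item[(S1)] $S$ is symmetric in the slots $b_j(w_j)$, and a slot $|0\rangle$ may be deleted. For holomorphic $b_j$ it is meromorphic, with poles only along $w_i=w_j$ and $w_j\in P$.
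\item[(S2)] For holomorphic $b$, $d_wS(b(w)\otimes\bb)=S(\nabla b(w)\otimes\bb)$.
\item[(S3)] Let $a$ be a holomorphic section of $\V\otimes K$ near the position $x$ of a slot, with a pole allowed if $x\in P$. Then $2\pi i\Res_{z=x}S(a(z)\otimes\bb)$ is obtained from $S(\bb)$ by applying $a_{[0]}$ to that slot.
\end{enumerate}
\end{defn}

Every conformal block gives such a system, by propagation of vacua \cite[Chapter 10]{FBZ}. So does every genus one block in the sense of \cite{Zhu,GLT}, with $P=\emptyset$. We fix a system $S$ and use only (S1)--(S3).

\subsection{Regularized integrals}\label{sec32}

A form on $\Sigma^k$ is \emph{admissible} if locally it is a smooth form divided by a product of holomorphic equations of the divisors $w_i=w_j$ and $w_j\in P$. In one variable, $\dashint$ is the limit of the integrals over the complement of shrinking coordinate discs around the poles. This is the regularized integral of \cite{LZ1}.

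The residue of an admissible $(1,0)$-form is $\frac1{2\pi i}\lim\oint$ over shrinking circles. It depends only on the holomorphic Laurent series, so (S3) also holds for smooth $a$.

\begin{prop}[Li--Zhou \cite{LZ1}]\label{LZ}\leavevmode
\begin{enumerate}
\item $\dashint_\Sigma\p\beta=0$ for every admissible $(0,1)$-form $\beta$.
\item If $F$ is an admissible $(1,0)$-form on a compact surface $\Sigma'$ and has no pole on the boundary, then $\dashint_{\Sigma'}dF=\int_{\p\Sigma'}F-2\pi i\sum\Res F$.
\item Integration in one variable preserves admissibility, and iterated integrals do not depend on the order of integration.
\end{enumerate}
\end{prop}

Since we allow fixed poles at $P$, a proof is included in Appendix \ref{app}.

\subsection{The two pure deformations}\label{sec33}

Let $\Lag$ be the space of smooth $\V$-valued $2$-forms on $\Sigma$, with holomorphic poles at $P$. For $t\in\m\Lag$ put
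\[
S_t(\bb)=\sum_{n\ge0}\frac1{n!}\dashint_{\Sigma^n}S(t^{\otimes n}\otimes\bb).
\]

\begin{defn}\label{cut}
A \emph{cut} $(\Gamma,N,y)$ consists of
\begin{itemize}
\item a finite union $\Gamma\subset\Sigma\setminus P$ of disjoint oriented smooth circles;
\item an open set $N\supset\Gamma$;
\item a smooth real function $y$ on $\Sigma\setminus\Gamma$ that vanishes outside a compact subset of $N$.
\end{itemize}
We require that $dy$ extend smoothly to $\Sigma$, and that $y$ be larger by $1$ on the right bank of $\Gamma$ than on the left bank.
\end{defn}

Let $\Ham$ be the space of holomorphic sections of $\V\otimes K$ over $N$, with poles at $P$.

\begin{eg}
Every $\Gamma$ has cuts of the following two kinds.
\begin{enumerate}
\item In a \emph{collar cut}, $N\subset\Sigma\setminus P$ is a union of disjoint annuli, one around each circle. The circles carry independent couplings. For example, $\Gamma$ may be the union of the $A$-cycles of a surface of genus $g$.
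\item In a \emph{harmonic cut}, $N=\Sigma$ and $dy$ is harmonic. One is obtained from a collar cut by adding a smooth function to $y$. On $E_\tau$, the $A$-cycle with $y=\im z/\im\tau\in(0,1)$ is a harmonic cut.
\end{enumerate}
\end{eg}

Fix a cut. For $s\in\m\Ham$ and $w_j\notin\Gamma$, put
\[
S^\Gamma_s(\bb)=\sum_{n\ge0}\frac1{n!}\oint_{\Gamma_1}\cdots\oint_{\Gamma_n}S(s^{\otimes n}\otimes\bb),
\]
where the $\Gamma_i$ are disjoint parallel copies of $\Gamma$, sufficiently close to it. Their order is immaterial, because they all carry the same field. Off $\Gamma$, these correlators inherit (S1)--(S3).

\begin{lem}\label{cross}
Let $\Gamma'$ be a parallel copy of $\Gamma$ on its left, such that the closed strip between them lies in $N\setminus P$. Then $S^\Gamma_s(\bb)=S^{\Gamma'}_s(\bb')$, where $\bb'$ is obtained by applying $e^{s_{[0]}}$ to each slot in the strip.
\end{lem}

\begin{proof}
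Let $X$ be the sum of the operators $s_{[0]}$ over the slots in the strip. Move the contours across the strip one at a time, beginning with the leftmost. By (S3), each becomes a contour near $\Gamma'$ plus the operator $X$. The $n$-fold integral thus becomes the sum over $l$ of $\binom nl$ times the $(n-l)$-fold integral applied to $X^l\bb$. Divide by $n!$ and sum over $n$.
\end{proof}

\subsection{The completed contour integrals}\label{sec34}

\begin{defn}
The \emph{completed correlators} are
\[
\hS_s(\bb)=S^\Gamma_s\big(e^{ys_{[0]}}\bb\big).
\]
In each slot $y$ is evaluated at the position of that slot. Outside $N$ the operator is the identity.
\end{defn}

\begin{lem}
$\hS_s(\bb)$ extends across $\Gamma$ to an admissible form on $\Sigma^k$.
\end{lem}

\begin{proof}
Take $\Gamma'$ as in Lemma \ref{cross}. Let $y'=y+1$ on the strip and $y'=y$ elsewhere. By that lemma, the cuts $(\Gamma,N,y)$ and $(\Gamma',N,y')$ define the same $\hS_s(\bb)$ away from $\Gamma\cup\Gamma'$. The second is admissible away from $\Gamma'$, and $\Gamma'$ can be chosen to avoid any given configuration of points.
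\end{proof}

For a section $a$ of $\V\otimes K$, define an operator on a slot at $x$ by
\[
a_{\{n\}}=\big((y-y(x))^na\big)_{[0]}.
\]
Here $y-y(x)$ is the local primitive of $dy$ vanishing at $x$, so the definition also makes sense on $\Gamma$. For $v\in\Ham$ and a smooth section $\eta$ of $\V\otimes K$ on $\Sigma$, put
\begin{gather}
\Ct_s(v)=\sum_{n\ge1}\frac1{n!}\big(s_{[0]}^{\,n-1}v\big)_{\{n\}},\qquad\Dt_s(\eta)=\sum_{n\ge0}\frac1{n!}\big(s_{[0]}^{\,n}\eta\big)_{\{n\}},\label{Cgeneral}\\
\delta_s(v,\eta)=(v+s_{[0]}\eta)\wedge dy-\bar\p\eta\in\Lag.\notag
\end{gather}
All terms involving $y$ are extended by zero outside $N$.

\begin{thm}[Contact equation]\label{contact}
For $s\in\m\Ham$, $v\in\Ham$ and $\eta$ as above,
\[
\dashint_\Sigma\hS_s\big(\delta_s(v,\eta)\otimes\bb\big)=D^s_v\hS_s(\bb)+\hS_s\big((\Ct_s(v)+\Dt_s(\eta))\bb\big).
\]
\end{thm}

\subsection{The mixed partition function and the master equation}\label{sec35}

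\begin{defn}
For $s\in\m\Ham$ and $t\in\m\Lag$, put
\[
Z(s,t;\bb)=\sum_{n\ge0}\frac1{n!}\dashint_{\Sigma^n}\hS_s(t^{\otimes n}\otimes\bb).
\]
If $P=\emptyset$ and $k=0$, we write $Z(s,t)$. In that case $Z(0,t)=S_t(\emptyset)$ and $Z(s,0)=S_s^\Gamma(\emptyset)$.
\end{defn}

\begin{thm}[Master equation]\label{master}
For every $v\in\Ham$,
\[
D^t_{v\wedge dy}Z(s,t;\bb)=D^s_vZ(s,t;\bb)+D^t_{\Ct_s(v)t}Z(s,t;\bb)+Z(s,t;\Ct_s(v)\bb).
\]
\end{thm}

\subsection{Proof of Theorems \ref{contact} and \ref{master}}\label{sec36}

The plan is to find a primitive of the integrand on the surface cut along $\Gamma$. The boundary term will differentiate the contour integrals. The residues will differentiate the factors $e^{ys_{[0]}}$ and leave the contact terms.

For a number $c$, put
\[
\xi_c=\int_0^ce^{\theta s_{[0]}}v\,d\theta\in\Ham.
\]
For $z\in\Gamma$, write $S^{\mathrm R}_s(b(z)\otimes\bb)$ and $S^{\mathrm L}_s(b(z)\otimes\bb)$ for the boundary values of $S^\Gamma_s$ on the right and left banks. They are computed by pushing the contours to the opposite side. Lemma \ref{cross} gives
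\begin{equation}\label{banks}
S^{\mathrm L}_s(b(z)\otimes\bb)=S^{\mathrm R}_s(e^{s_{[0]}}b(z)\otimes\bb).
\end{equation}

\begin{lem}\label{variation}
For fixed $\bb$ with slots off $\Gamma$, $D^s_vS^\Gamma_s(\bb)=\oint_\Gamma S^{\mathrm R}_s(\xi_1\otimes\bb)$.
\end{lem}

\begin{proof}
In the derivative of the $n$-fold integral, one contour carries $v$ and has $j$ contours on its right, where $0\le j\le n-1$. Move these $j$ contours to its left. As in Lemma \ref{cross}, we obtain $\sum_l\binom jlI_{l,n-1-l}$. Here $I_{l,r}$ is the integral with $s_{[0]}^lv$ on the rightmost contour and $s$ on $r$ other contours. Since $\sum_{j<n}\binom jl=\binom n{l+1}$, the total is
\[
\sum_{l,r\ge0}\frac{I_{l,r}}{(l+1)!\,r!}.
\]
This is the claim, because $\xi_1=\sum_ls_{[0]}^lv/(l+1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact}]
Both sides are admissible, so we may assume that the slots are at distinct points off $\Gamma$. Put $G=e^{ys_{[0]}}$. On the cut surface define
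\[
\xi=\xi_y+G\eta,\qquad F=S^\Gamma_s(\xi\otimes G\bb).
\]
Then $F$ is an admissible $(1,0)$-form, with poles only at the slots. Since $s$ and $v$ are holomorphic, $\bar\p\xi=-G\,\delta_s(v,\eta)$. Hence $-dF$ is the integrand in the theorem. By Proposition \ref{LZ}(2), its integral is
\begin{equation}\label{stokes}
\oint_\Gamma(F^{\mathrm R}-F^{\mathrm L})+2\pi i\sum_x\Res_xF.
\end{equation}

\emph{The boundary term.} If $y=c$ at a point of the left bank, then $y=c+1$ at the same point of the right bank. We have
\[
\big(\xi_{c+1}+e^{(c+1)s_{[0]}}\eta\big)-e^{s_{[0]}}\big(\xi_c+e^{cs_{[0]}}\eta\big)=\xi_1.
\]
By \eqref{banks} and Lemma \ref{variation}, the boundary term is the derivative $D^s_v$ of $S^\Gamma_s(G\bb)$ with $G\bb$ held fixed.

\emph{The residues.} Consider the slot at $x\in N$, and let $c=y(x)$. Expanding in powers of $y-c$ gives
\[
\xi=\xi_c+e^{cs_{[0]}}\Big(\sum_{n\ge1}\frac{(y-c)^n}{n!}s_{[0]}^{n-1}v+\sum_{n\ge0}\frac{(y-c)^n}{n!}s_{[0]}^n\eta\Big).
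\]
By \eqref{lie}, $(e^{cs_{[0]}}a)_{[0]}\,e^{cs_{[0]}}=e^{cs_{[0]}}a_{[0]}$ for every section $a$. So (S3) shows that $2\pi i\Res_xF$ is obtained from $S^\Gamma_s(G\bb)$ by replacing the operator $e^{cs_{[0]}}$ in this slot with
\[
(\xi_c)_{[0]}\,e^{cs_{[0]}}+e^{cs_{[0]}}\big(\Ct_s(v)+\Dt_s(\eta)\big).
\]
The first summand is
\[
\int_0^ce^{\theta s_{[0]}}v_{[0]}e^{(c-\theta)s_{[0]}}d\theta=D^s_v\,e^{cs_{[0]}}.
\]
For $x\notin N$, the residue contributes only $\eta_{[0]}=\Dt_s(\eta)$.

By the Leibniz rule, the boundary term and these first summands add up to $D^s_v\hS_s(\bb)$. The remaining terms of \eqref{stokes} are the stated contact terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{master}]
By symmetry and Proposition \ref{LZ}(3),
\[
D^t_{v\wedge dy}Z=\sum_{n\ge0}\frac1{n!}\dashint_{\Sigma^n}\dashint_\Sigma\hS_s\big((v\wedge dy)\otimes t^{\otimes n}\otimes\bb\big),
\]
with the slot $v\wedge dy$ integrated first. Apply Theorem \ref{contact} with $\eta=0$ to the inner integral. The action of $\Ct_s(v)$ on the $n$ slots $t$ gives $D^t_{\Ct_s(v)t}Z$, and its action on $\bb$ gives the last term.
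\end{proof}

\section{Solution of the master equation}\label{sec4}

In Subsection \ref{sec41} we convert contour deformations into surface deformations and back. In Subsection \ref{sec42} we give the closed form for harmonic cuts. The proofs are in Subsection \ref{sec43}. Neither the couplings nor the operators constructed here depend on the system $S$.

\subsection{Equivalence of the two deformations}\label{sec41}

\begin{thm}\label{general}
Fix any cut and $s\in\m\Ham$. Define an operator $W_\theta$ on each slot, and a coupling $a\in\m\Lag$, by
\[
\frac{dW_\theta}{d\theta}=-W_\theta\,\Ct_{\theta s}(s),\qquad W_0=1,\qquad a=\int_0^1W_\theta(s\wedge dy)\,d\theta.
\]
Then $Z(s,t;\bb)=S_{a+W_1t}(W_1\bb)$ for all $t\in\m\Lag$.
\end{thm}

\begin{thm}\label{converse}
Fix a collar cut with $\Gamma\neq\emptyset$, and let $t\in\m\Lag$ have no poles. There are $s\in\m\Ham$ and an operator $W\equiv1\pmod\m$ on each slot, linear over functions, such that
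\[
S_t(\bb)=\hS_s(W\bb)\quad\text{for all }\bb.
\]
In particular, $S_t(\emptyset)=S^\Gamma_s(\emptyset)$ when $P=\emptyset$.
\end{thm}

\subsection{The closed form for harmonic cuts}\label{sec42}

Let the cut be harmonic with $dy\ne0$. Write the holomorphic form $\p y$ as $\ep\,dz$, where $\ep$ is any nonzero constant. Assume that $P$ contains the zeros of $dz$. For a conformal block this is no restriction: move $\Gamma$ off the zeros, and attach the vacuum module to those that are unmarked.

The local primitives $z$ are coordinates on $\Sigma\setminus P$ that differ by translations. They therefore trivialize $\V$ there. This identifies $\Ham$ with $R\,dz$, where
\[
R=V\otimes H^0(\Sigma,\mathcal O(*P)).
\]
This is a vertex algebra with translation operator $\nabla/dz$, which we again call $T$.

Each slot is a mode space for $R$. On a slot at $x$ we set
\[
a_{[n]}=\big((z-z(x))^na\,dz\big)_{[0]},
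\]
and the required identity follows from \eqref{lie}. On sections $b\in R$ these are the products of $R$. The holomorphic Taylor series of $y-y(x)$ is $\ep(z-z(x))$. Hence $a_{\{n\}}=\ep^na_{[n]}$, and \eqref{Cgeneral} agrees with Definition \ref{defC}.

For $t\in R$, we abbreviate the surface coupling $t\,dz\wedge dy$ to $t$. The master equation then closes on pairs $s,t\in\m R$.

\begin{thm}\label{closed}
For all $a\in\m R$,
\begin{equation}\label{LH}
S_a(\bb)=\hS_{\varphi_\ep(a)}\big(U_\ep(a)\bb\big).
\end{equation}
Consequently, for all $s,t\in\m R$,
\[
Z(s,t;\bb)=S_{\varphi_{-\ep}(s)+U_{-\ep}(s)t}\big(U_{-\ep}(s)\bb\big).
\]
\end{thm}

\subsection{Proof of Theorems \ref{general}, \ref{converse} and \ref{closed}}\label{sec43}

All three proofs rest on one uniqueness statement.

\begin{lem}\label{unique}
Let $a(\theta)\in\m\Lag[\theta]$ with $a(0)=0$. Let $F_\theta$ assign admissible forms to insertions, multilinearly and polynomially in $\theta$. Suppose that
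\[
F_0=S,\qquad\frac d{d\theta}F_\theta(\bb)=\dashint_\Sigma F_\theta(\dot a(\theta)\otimes\bb).
\]
Then $F_\theta=S_{a(\theta)}$.
\end{lem}

\begin{proof}
By Proposition \ref{LZ}(3), $S_{a(\theta)}$ satisfies the same equations. If the difference vanishes modulo $\m^j$ on all insertions, then its derivative vanishes modulo $\m^{j+1}$, and so does the difference itself.
\end{proof}

Proposition \ref{LZ}(3) also gives
\begin{equation}\label{add}
S_{a+t}(\bb)=\sum_{n\ge0}\frac1{n!}\dashint_{\Sigma^n}S_a(t^{\otimes n}\otimes\bb).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Put $F_\theta(\bb)=\hS_{\theta s}(W_\theta^{-1}\bb)$. Since $\frac d{d\theta}W_\theta^{-1}=\Ct_{\theta s}(s)W_\theta^{-1}$, Theorem \ref{contact} gives
\[
\frac d{d\theta}F_\theta(\bb)=\dashint_\Sigma\hS_{\theta s}\big((s\wedge dy)\otimes W_\theta^{-1}\bb\big)=\dashint_\Sigma F_\theta\big(W_\theta(s\wedge dy)\otimes\bb\big).
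\]
By Lemma \ref{unique}, $\hS_s(\bb)=S_a(W_1\bb)$. Now apply \eqref{add}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
In this proof no section has poles. We first show that $\delta_0(v,\eta)=v\wedge dy-\bar\p\eta$ maps onto the smooth $\V$-valued $2$-forms.

Let $\mathcal E\subset\V$ be a holomorphic subbundle of finite rank. By Serre duality, the cokernel of $\bar\p$ on $\mathcal E$-valued $(1,0)$-forms is finite-dimensional, with dual $H^0(\Sigma,\mathcal E^*)$. Suppose that $\psi\in H^0(\Sigma,\mathcal E^*)$ annihilates $v\wedge dy$ for every $v\in H^0(N,\mathcal E\otimes K)$. By Stokes' theorem,
\[
0=\int_\Sigma\langle\psi,v\rangle\wedge dy=\oint_\Gamma\langle\psi,v\rangle.
\]
Identify one component of $N$ with a round annulus, with coordinate $x$, and choose a holomorphic frame $e_i$ of $\mathcal E$ on it. Taking $v=x^ne_i\,dx$ for $n\in\Z$ shows that all Laurent coefficients of $\psi$ vanish. Hence $\psi=0$, and $\delta_0$ is onto.

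Choose a $\C$-linear right inverse $Q_0$ of $\delta_0$. Since $\delta_s-\delta_0$ has coefficients in $\m$, the finite sum
\[
Q_s=Q_0\sum_{j\ge0}\big((\delta_0-\delta_s)Q_0\big)^j
\]
is a right inverse of $\delta_s$. Solve the system
\[
(v,\eta)=Q_s(Wt),\qquad\dot s=v,\qquad\dot W=\big(\Ct_s(v)+\Dt_s(\eta)\big)W,
\]
with $s(0)=0$ and $W(0)=1$. Picard iteration terminates because $t\in\m\Lag$. For $F_\theta(\bb)=\hS_{s(\theta)}(W(\theta)\bb)$, Theorem \ref{contact} gives
\[
\frac d{d\theta}F_\theta(\bb)=\dashint_\Sigma\hS_s(Wt\otimes W\bb)=\dashint_\Sigma F_\theta(t\otimes\bb).
\]
Lemma \ref{unique} yields $F_1=S_t$.
\end{proof}

For the closed form, we need to know which directions act trivially.

\begin{lem}\label{null}
In the setting of Subsection \ref{sec42}, every $\beta\in R$ satisfies
\[
D^s_{T\beta}\hS_s(\bb)=0,\qquad\dashint_\Sigma\hS_s\big((T+\ep s_{[0]})\beta\otimes\bb\big)\,dz\wedge dy=0.
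\]
\end{lem}

\begin{proof}
We have $(T\beta)_{[0]}=0$, and by (S2) the contour integrals of $T\beta$ vanish. This gives the first identity.

For the second, put $f=\hS_s(\beta(z)\otimes\bb)$. By (S2), $[T,s_{[0]}]=0$ and $\p y=\ep\,dz$,
\[
\p f=\hS_s\big((T+\ep s_{[0]})\beta\otimes\bb\big)dz.
\]
Since $y$ is harmonic, the integrand is $\p f\wedge dy=\p(f\,\bar\p y)$. Apply Proposition \ref{LZ}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Put
\[
u=\varphi_{\ep\theta}(a),\qquad U=U_{\ep\theta}(a),\qquad s=\theta u,\qquad v=u+\ep\theta\,\sigma(u).
\]
We use three facts.
\begin{enumerate}
\item[(i)] $\frac{ds}{d\theta}=u+\frac{\ep\theta}2u_{[1]}u=v-\ep\theta\,T\rho(u)$.
\item[(ii)] By \eqref{sigma}, $s_{[0]}u=T(\theta\sigma(u))$. So Lemma \ref{collapse} gives $\Ct_s(v)=\ep u_{[1]}$, that is, $\frac{dU}{d\theta}=\Ct_s(v)U$ on every slot.
\item[(iii)] By Proposition \ref{flow}(2) with $\lambda=\ep\theta$, we have $v-Ua\in(T+\ep s_{[0]})R$.
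\end{enumerate}
Let $F_\theta(\bb)=\hS_s(U\bb)$. Then
\begin{align*}
\frac d{d\theta}F_\theta(\bb)&=(D^s_v\hS_s)(U\bb)+\hS_s(\Ct_s(v)U\bb)&&\text{by (i), (ii) and Lemma \ref{null}}\\
&=\dashint_\Sigma\hS_s(v\otimes U\bb)\,dz\wedge dy&&\text{by Theorem \ref{contact}}\\
&=\dashint_\Sigma F_\theta(a\otimes\bb)\,dz\wedge dy&&\text{by (iii) and Lemma \ref{null}.}
\end{align*}
Lemma \ref{unique} gives $F_1=S_a$, which is \eqref{LH}.

For the second formula take $a=\varphi_{-\ep}(s)$. By \eqref{group}, $U_\ep(a)^{-1}=U_{-\ep}(s)$. Now apply \eqref{LH} and \eqref{add}.
\end{proof}

\section{Genus one: Dijkgraaf's equation and modular transformations}\label{sec5}

We now take $\Sigma=E_\tau$ and $P=\emptyset$. Let $\Gamma$ be the $A$-cycle, with $y=\im z/\im\tau\in(0,1)$. Then
\[
R=V,\qquad\ep=\frac1{2i\im\tau},\qquad dz\wedge dy=\frac{i\,dz\wedge d\bar z}{2\im\tau},
\]
and the contact operator is \eqref{Ctorus}. Theorem \ref{master} reads
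\begin{equation}\label{torus}
D^t_vZ=D^s_vZ+D^t_{\Ct_s(v)t}Z\qquad(v\in V,\ s,t\in\m V).
\end{equation}
We deduce \eqref{dijk} in Subsection \ref{sec51} and the modular law in Subsection \ref{sec52}.

\begin{eg}
Suppose that $V_0=\C|0\rangle$, and write $a_{(1)}b=(a,b)|0\rangle$ for $a,b\in V_1$. The Lie algebra $V_1$ need not be abelian. For couplings in $V_1$ only the term $n=1$ of \eqref{Ctorus} acts on $t$, and \eqref{torus} becomes
\[
D^t_vZ=D^s_vZ+\frac{\pi}{\im\tau}(v,t)\,Z.
\]
\end{eg}

\subsection{The integrable case}\label{sec51}

Let $\A\subset V$ be a graded subalgebra satisfying \eqref{cond}. The operator $T$ is injective on $\A_{>0}$, since $\ker T\subset V_0$ in a $\Z_{\geq0}$-graded conformal vertex algebra. For $a,b\in\A_{>0}$, the operations of \cite{GLT}, with values in $\A_{>0}$, are
\[
B(a,b)=B_ab=T^{-1}(a_{[0]}b),\qquad C(a,b)=a_{[1]}b-B(a,b).
\]
The residue formulas of \cite{GLT} absorb the factor $2\pi i$, so their products are to be read as our $a_{[n]}$. Their structure constants refer to vectors $v_i\in\A_{>0}$ with $B(v_j,v_i)\equiv\sum_kc_{ij}^kv_k$ modulo $T\A$.

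The modified $A$-cycle integrals of \cite{GLT}, summed over all numbers of fields $s$, are obtained from $S^\Gamma_s$ by replacing each insertion $b$ with
\[
b+\sum_{r\ge1}\frac1{r!}(T+\ep\p_y)\big(y^rT^{r-1}B_s^rb\big)=e^{ys_{[0]}}(1+\ep B_s)b.
\]
The equality uses $TB_s=B_sT=s_{[0]}$. Their partition function is therefore
\[
Z'(s,t)=Z(s,J_st),\qquad J_s=1+\ep B_s.
\]

\begin{cor}[\cite{GLT}]\label{recover}
With $s=\sum s^jv_j$ and $t=\sum t^jv_j$, the function $Z'$ satisfies \eqref{dijk}.
\end{cor}

\begin{proof}
Let $v\in\A_{>0}$. We claim that
\begin{equation}\label{BC}
v_{[1]}J_st-B(J_sv,t)=J_s\,C(v,t).
\end{equation}
The terms without $\ep$ agree by definition. The coefficients of $\ep$ are
\[
v_{[1]}B_st-B(B_sv,t)\qquad\text{and}\qquad B_s(v_{[1]}t)-B_sB_vt,
\]
and both lie in $\A_{>0}$. Apply $T$, and use $(B_sv)_{[0]}=-(s_{[0]}v)_{[1]}$ together with \eqref{comm}. The results are
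\[
s_{[0]}(v_{[1]}t)-v_{[0]}B_st\qquad\text{and}\qquad s_{[0]}(v_{[1]}t)-s_{[0]}B_vt.
\]
These agree, because $T(v_{[0]}B_st-s_{[0]}B_vt)=[v_{[0]},s_{[0]}]t=0$. This proves \eqref{BC}.

Lemma \ref{collapse} gives $\Ct_s(J_sv)=\ep v_{[1]}$. Evaluate \eqref{torus} at $(s,J_st)$ in the direction $J_sv$. The chain rule and \eqref{BC} give
\[
D^t_vZ'=D^s_{v+\ep B(s,v)}Z'+\ep D^t_{C(v,t)}Z'.
\]
By \eqref{skew}, $C(v,t)\equiv B(t,v)$ modulo $T\A$. Finally, $Z'$ has zero derivative along $T\A$ in both variables. This follows from Lemma \ref{null}, since $B_{T\beta}=0$ and $J_sT\beta=(T+\ep s_{[0]})\beta$. Taking $v=v_i$ gives \eqref{dijk}.
\end{proof}

\subsection{Modular transformations}\label{sec52}

Let $\ell=c\tau+d$ be a primitive period. Let $\Gamma_\ell$ be the image of the segment from $0$ to $\ell$, and put
\[
y_\ell(w)=\frac{\im(w\bar\ell)}{\im\tau}\qquad(w\in\C).
\]
Restricted to the strip $0<y_\ell<1$, this function defines a harmonic cut along $\Gamma_\ell$.

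\begin{cor}\label{cycles}
Let $c\ne0$, $\lambda=c/\ell$ and $u\in\m V$. For $b_j\in V$, and for $w_j\in\C$ with $0<y_1(w_j)<1$ and $0<y_\ell(w_j)<1$,
\[
S^{\Gamma_\ell}_{u/\ell}\Big(\bigotimes_jb_j(w_j)\Big)=S^{\Gamma_1}_{\varphi_\lambda(u)}\Big(\bigotimes_j\big(U_\lambda(u)e^{\lambda w_ju_{[0]}}b_j\big)(w_j)\Big).
\]
\end{cor}

\begin{proof}
We have $\p y_\ell=\ep\bar\ell\,dz$, and
\[
dz\wedge dy_\ell=\ell\,dz\wedge dy_1,\qquad\ep\bar\ell/\ell=\ep-\lambda,\qquad y_1(w)-y_\ell(w)/\ell=\lambda w.
\]
Put $a=\varphi_{\lambda-\ep}(u)$ and $U'=U_{\ep-\lambda}(a)$. The surface coupling $a\,dz\wedge dy_1$ equals $(a/\ell)\,dz\wedge dy_\ell$. Apply \eqref{LH} to it with each of the two cuts. Using \eqref{group}, we get
\[
S^{\Gamma_\ell}_{u/\ell}\big(e^{y_\ell u_{[0]}/\ell}\,U'\bb\big)=S^{\Gamma_1}_{\varphi_\lambda(u)}\big(e^{y_1\varphi_\lambda(u)_{[0]}}U_\lambda(u)\,U'\bb\big).
\]
By Proposition \ref{flow}(1), $e^{y_1\varphi_\lambda(u)_{[0]}}U_\lambda(u)=U_\lambda(u)e^{y_1u_{[0]}}$. Now choose $\bb$ so that $e^{y_\ell u_{[0]}/\ell}U'\bb$ is the given insertion.
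\end{proof}

Let $V$ be a rational, $C_2$-cofinite vertex operator algebra of central charge $c_V$, and let $M$ run over its irreducible modules. Put
\[
\mathcal Y(b,w)=Y(e^{2\pi iwL_0}b,e^{2\pi iw}),\qquad o(u)=\int_0^1\mathcal Y(u,w)\,dw,\qquad q=e^{2\pi i\tau}.
\]
Zhu's theorem \cite[Theorem 5.3.2 and the remark after it]{Zhu}, also stated in \cite[Theorem 1]{AK}, concerns the traces
\[
S_M((b_j,w_j);\tau)=\Tr_M\prod_j\mathcal Y(b_j,w_j)\,q^{L_0-c_V/24}.
\]
These continue to genus one blocks for the vertex algebra structure $Y[b,z]=Y(e^{2\pi izL_0}b,e^{2\pi iz}-1)$, whose grading operator is $L[0]$. For $\gamma\in SL_2(\Z)$ with bottom row $(c,d)$, there are constants $A^\gamma_{MM'}$ such that
\begin{equation}\label{zhu}
S_M\big((\ell^{-L[0]}b_j,w_j/\ell);\gamma\tau\big)=\sum_{M'}A^\gamma_{MM'}S_{M'}((b_j,w_j);\tau).
\end{equation}
We form $u_{[n]}$, $\varphi$ and $U$ with the structure $Y[\,\cdot\,,z]$. Define
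\[
F_M(u;(b_j,w_j);\tau)=\Tr_M\,e^{o(u)}\prod_j\mathcal Y(b_j,w_j)\,q^{L_0-c_V/24},
\]
continued meromorphically in the $w_j$ at each order in $u$.

\begin{cor}\label{modular}
Let $c\neq0$, $\ell=c\tau+d$ and $\lambda=c/\ell$. For all $u\in\m V$ and $b_j\in V$,
\begin{multline*}
F_M\big(\ell^{-L[0]}u;(\ell^{-L[0]}b_j,w_j/\ell);\gamma\tau\big)\\
=\sum_{M'}A^\gamma_{MM'}F_{M'}\big(\varphi_\lambda(u);(U_\lambda(u)e^{\lambda w_ju_{[0]}}b_j,w_j);\tau\big).
\end{multline*}
\end{cor}

\begin{proof}
On the strip $0<\im w_j<\im\tau$, the function $F_M$ is the contour deformation of $S_M$ along the $A$-cycle. Multiplication by $\ell$ identifies $E_{\gamma\tau}$ with $E_\tau$. It carries the $A$-cycle and its strip to $\Gamma_\ell$ and $0<y_\ell<1$. By \eqref{zhu}, the left side is therefore $\sum_{M'}A^\gamma_{MM'}(S_{M'})^{\Gamma_\ell}_{u/\ell}(\bigotimes_j b_j(w_j))$. Apply Corollary \ref{cycles} and continue in the $w_j$.
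\end{proof}

\appendix
\section{Iterated regularized integrals}\label{app}

We prove Proposition \ref{LZ}, following the reduction of poles in \cite{LZ1}.

\begin{proof}[Proof of (1) and (2)]
Let $a\in\Z$ and $b\ge0$. On the circle $|x|=r$, the integral of $x^a\bar x^b\,d\bar x$ tends to $0$ as $r\to0$. The same holds for $x^a\bar x^b\,dx$, unless $(a,b)=(-1,0)$. Taylor expansion and Stokes' theorem on the complement of small discs now give (1) and (2).

Integration by parts writes any admissible $2$-form as $\alpha+\p\beta$, where $\alpha$ has only simple poles. Hence the defining limit exists and equals $\int\alpha$. In particular it is independent of the coordinates.
\end{proof}

\begin{proof}[Proof of (3)]
Localize by a partition of unity in the integration variable $z$. Partial fractions in $z$ reduce the integrand to a sum of terms $c(w)f(z,w)(z-x)^{-l}$. Here $x$ is one of the $w_j$ or a point of $P$, the coefficient $c$ is admissible, and $f$ is smooth with compact support in $z$. After the substitution $z=x+\zeta$, the integral of such a term is $c(w)$ times a fixed distribution applied to a smooth family of test functions. It is therefore admissible.

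Away from the poles in $w$, the integral also commutes with $\p_{w_j}$. To see this, cut off the integrand near $z=w_j$ and substitute $z=w_j+\zeta$. This replaces $\p_{w_j}$ by $\p_{w_j}+\p_z$, and the second term integrates to zero by (1). On the remaining piece the poles in $z$ do not move with $w_j$.

For independence of the order, it suffices to exchange two consecutive variables $z,z'$, with all later variables fixed at distinct points outside $P$. Locally the integrand is
\[
f\,z^{-a}z'^{-b}(z-z')^{-c},
\]
with $f$ smooth and compactly supported. Using $\frac1{zz'}=\frac1{z-z'}\big(\frac1{z'}-\frac1z\big)$ repeatedly, we may assume that at most two of the three factors occur. These are powers of independent linear coordinates on $\C^2$.

By (1) and the preceding paragraph, both iterated integrals vanish on $\p_zg$ and $\p_{z'}g$, for every compactly supported admissible $g$. We may thus integrate by parts in the linear coordinates until the poles are simple. The integrand is then absolutely integrable, and the ordinary Fubini theorem applies.
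\end{proof}

\end{document}
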